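\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathbb X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hl}{\{H_\lambda\}_{\lambda\in\Lambda}}
\newcommand{\dl}{\widehat d_\lambda}
\newcommand{\h}{\hookrightarrow_h}
\newcommand{\bG}{\overline\Gamma}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{A short proof of the rotating family theorem,\\ with applications to Dehn filling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dahmani, Guirardel and Osin proved that a $200\delta$-separated very rotating
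family on a $\delta$-hyperbolic space generates a free product, in which every
element is a rotation or translates a geodesic line. We give a short
self-contained proof with the same constant. The theorem is derived from a
criterion valid in arbitrary metric spaces, proved by propagating one inequality
for the orbit of a point. No quasiconvex sets, projection complexes or actions
on trees are needed. The same criterion gives the Dehn filling theorem for
hyperbolically embedded subgroups, and the freeness of normal closures of
suitable powers of WPD elements and pseudo-Anosov mapping classes.
\end{abstract}

\tableofcontents

\section{Introduction}

If a group acts on a tree with trivial edge stabilizers and is generated by
vertex stabilizers, then it is a free product of some of them. Gromov
\cite{Gro04} observed that the tree may be replaced by a $CAT(0)$ space,
provided the generating subgroups rotate about their fixed points through large
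angles. Dahmani, Guirardel and Osin \cite{DGO} proved the corresponding theorem
for hyperbolic spaces. It lies behind their description of the kernels of Dehn
fillings and their solution of two old problems on normal subgroups of mapping
class groups.

The proof in \cite{DGO} (see also \cite{Gui}) exhausts the space by
\emph{windmills}. These are quasiconvex sets subject to five axioms, which are
recovered at each stage with the help of a Bass--Serre tree. Clay, Mangahas and
Margalit \cite{CMM} developed windmills in the projection complexes of
\cite{BBF}. The simplest earlier proof we know is that of Bestvina, Dickmann,
Domat, Kwak, Patel and Stark \cite{BDDKPS}. They verify the projection axioms for
spheres around the fixed points, strengthen the axioms using \cite{BBFS}, and
then grow windmills in the resulting projection complex. They assume that the
separation of the fixed points is sufficiently large.

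Much of the work in these proofs goes into stopping a convexity hypothesis from
deteriorating during an induction. Our approach is to let it deteriorate by a
summable amount. We measure angles at a point by a visual pseudometric, in which
distant objects look exponentially small. A fixed point that enters the
induction $t$ stages from now sees the error made at the present stage with size
$O(q^t)$, where $q<1$. The total error is therefore bounded by a geometric
series. What remains of the windmill is the orbit of one point, and what remains
of its convexity is one inequality. Hyperbolicity plays no part in the
induction. It serves only to check that the given rotations have large angles.

The plan of the paper is as follows. Section \ref{sec:main} states the results
and explains what is taken from earlier work. Angles are defined in Section
\ref{sec:prelim}, and the proof of the rotating family theorem is completed in
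Section \ref{sec:rot}. These two sections use nothing beyond normal forms in
free products. Sections \ref{sec:DF} and \ref{sec:appl} deduce the theorems on
Dehn filling and normal closures, and Section \ref{sec:open} poses a question.
No result of \cite{DGO} is assumed anywhere.

\section{Main results}\label{sec:main}

\subsection{Rotating families}

\begin{defn}
Let a group $G$ act by isometries on a metric space $\X$. A \emph{rotating
family} is a $G$-invariant set $C\subseteq\X$ of \emph{apices}, together with
subgroups $G_c\le G$ for $c\in C$, such that $G_c$ fixes $c$ and
$G_{gc}=gG_cg^{-1}$ for all $g\in G$. The groups $G_c$ may be trivial. We always
write $K$ for the normal subgroup they generate.

The family is \emph{$\rho$-separated} if $d(c,c')\ge\rho$ for distinct
$c,c'\in C$. If $\X$ is $\delta$-hyperbolic with $\delta>0$, the family is
\emph{very rotating} when the following holds for all $c\in C$ and
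$g\in G_c\setminus\{1\}$: if $d(c,x),d(c,y)\in[20\delta,40\delta]$ and
$d(gx,y)\le15\delta$, then every geodesic from $x$ to $y$ passes through $c$.
\end{defn}

Our main goal is a new proof of the following result.

\begin{thm}[{\cite[Theorem 5.3]{DGO}}]\label{thm:main}
Let $(C,\{G_c\})$ be a $\rho$-separated very rotating family on a
$\delta$-hyperbolic geodesic space $\X$, where $\rho\ge200\delta$. Then the
following hold.
\begin{enumerate}
\item[(a)] $K=\ast_{c\in S}G_c$ for some $S\subseteq C$.
\item[(b)] Every element of $K$ either belongs to some $G_c$, or is loxodromic
and translates a geodesic line of $\X$ by at least $\rho$.
\end{enumerate}
\end{thm}

We deduce it from Theorem \ref{thm:crit}, which concerns rotations through large
angles in any metric space. That theorem also contains a Greendlinger lemma,
which costs three more lines.

The idea of adding free factors in order of distance from a base point comes
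from \cite{Gro04,DGO}, and we keep it. Our angles are a variant of the visual
metrics of Gromov \cite{Gro87} and Floyd \cite{Flo}, and Lemma \ref{lem:frink}
is the classical chain argument going back to Frink \cite{Fri}. Lemma
\ref{lem:chain} is an elementary counterpart of the pivot points of \cite{CMM}
and the canoeing paths of \cite{BDDKPS}. What we believe to be new is Theorem
\ref{thm:crit} and the inductive inequality $(\mathrm I_n)$ in its proof.

\subsection{Group theoretic Dehn filling}

Let $G$ be generated by a symmetric set $X$ together with subgroups $\Hl$, and
put $\mathcal H=\bigsqcup_\lambda H_\lambda$. One calls $G$ \emph{weakly
hyperbolic} relative to $X$ and $\Hl$ if the Cayley graph
$\Gamma(G,X\sqcup\mathcal H)$ is hyperbolic. For $h,h'\in H_\lambda$, let
$\dl(h,h')\in[0,\infty]$ be the least length of a path from $h$ to $h'$ in this
graph that uses no $H_\lambda$-labelled edge with endpoints in $H_\lambda$. If
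in addition all $\dl$-balls of finite radius are finite, the collection is
\emph{hyperbolically embedded}, written $\Hl\h(G,X)$.

The next theorem was proved for relatively hyperbolic groups, in part, by Osin
\cite{Osi} and by Groves and Manning \cite{GM}. Isometry types in its statement
refer to the actions on the relative Cayley graphs.

\begin{thm}[{\cite[Theorems 7.15 and 7.19]{DGO}}]\label{thm:DF}
Let $G$ be weakly hyperbolic relative to $X$ and $\Hl$. There is $R$ with the
following property. Let $N_\lambda\lhd H_\lambda$ satisfy $\dl(1,h)>R$ for all
$h\in N_\lambda\setminus\{1\}$. Let $K$ be the normal closure of
$\bigcup_\lambda N_\lambda$, let $\bar G=G/K$, and let $\bar X$ be the image of
$X$. Then:
\begin{enumerate}
\item[(a)] $H_\lambda\cap K=N_\lambda$ for every $\lambda$.
\item[(b)] $\bar G$ is weakly hyperbolic relative to $\bar X$ and
$\{H_\lambda/N_\lambda\}$. If $\Hl\h(G,X)$, then
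$\{H_\lambda/N_\lambda\}\h(\bar G,\bar X)$.
\item[(c)] The map $G\to\bar G$ is injective on $X$.
\item[(d)] Every element of $K$ is conjugate into some $N_\lambda$ or is
loxodromic with translation number at least $1/2$.
\item[(e)] $K=\ast_{\lambda}\ast_{t\in T_\lambda}tN_\lambda t^{-1}$ for some
left transversals $T_\lambda$ of $H_\lambda K$ in $G$.
\item[(f)] Every loxodromic, parabolic or elliptic element of $\bar G$ has a
preimage of the same type.
\end{enumerate}
If $\Hl\h(G,X)$ and $Z\subseteq G$ is finite, there are finite sets
$\mathcal F_\lambda\subseteq H_\lambda\setminus\{1\}$ such that the conditions
$N_\lambda\cap\mathcal F_\lambda=\emptyset$ imply (a)--(f) and the injectivity
of $G\to\bar G$ on $Z$.
\end{thm}

That $T_\lambda$ can be taken to be a transversal is the Cohen--Lyndon property,
due in this generality to Sun \cite{Sun} (see also \cite{GMS}). The proof in
\cite{DGO} uses van Kampen diagrams, an estimate on isolated components of
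polygons, combinatorial horoballs and a Cartan--Hadamard theorem. We need none
of these, because Theorem \ref{thm:crit} applies directly to the coned-off
Cayley graph. We study the quotient by lifting triangles. This method is due to
Dahmani, Hagen and Sisto \cite{DHS}, who pointed out that it can replace the
Cartan--Hadamard theorem; see also \cite{CM,ABMNR}.

\subsection{Applications}

Let $G$ act on a hyperbolic space $\X$. A loxodromic element $g$ is \emph{WPD}
if for all $\varepsilon>0$ and $x\in\X$ there is $j$ such that only finitely
many elements of $G$ move both $x$ and $g^jx$ by less than $\varepsilon$. The
action is \emph{acylindrical} if for every $\varepsilon>0$ there are $r,N$ such
that, for any two points at distance at least $r$, at most $N$ elements move
both of them by at most $\varepsilon$.

\begin{thm}[{\cite[Theorem 8.7]{DGO}}]\label{thm:wpd}
Let $G$ act on a hyperbolic space $\X$.
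\begin{enumerate}
\item[(a)] If $g$ is a loxodromic WPD element, then for some $n\ge1$ the normal
closure of $g^n$ is free and all its nontrivial elements are loxodromic.
\item[(b)] If the action is acylindrical, one exponent $n$ works for all
loxodromic $g$.
\end{enumerate}
\end{thm}

For a closed orientable surface of genus $\mathsf g$ with $\mathsf p$ punctures
and $3\mathsf g+\mathsf p>4$, the curve graph is hyperbolic and its loxodromic
mapping classes are the pseudo-Anosov ones \cite{MM}. The action is acylindrical
\cite{Bow}. Thus part (b) gives the following.

\begin{cor}
For each such surface there is $n$ such that the normal closure of the $n$th
power of any pseudo-Anosov mapping class is free and purely pseudo-Anosov.
\end{cor}

\section{Preliminaries}\label{sec:prelim}

\subsection{General conventions and notation}

The Gromov product $(x|y)_c=\frac12(d(c,x)+d(c,y)-d(x,y))$ lies between $0$ and
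$\min\{d(c,x),d(c,y)\}$. In every metric space,
\begin{equation}\label{eq:id}
(x|c')_c+(x|c)_{c'}=d(c,c').
\end{equation}
We follow the convention of \cite{DGO}: a geodesic space is
\emph{$\delta$-hyperbolic} if points of geodesics $[c,x]$ and $[c,y]$ at the
same distance $t\le(x|y)_c$ from $c$ are always within $\delta$ of each other.
Applying this twice gives
\begin{equation}\label{eq:hyp}
(x|z)_c\ge\min\{(x|y)_c,(y|z)_c\}-\delta .
\end{equation}
An isometry is \emph{elliptic} if its orbits are bounded, \emph{loxodromic} if
they are quasi-isometrically embedded copies of $\Z$, and \emph{parabolic}
otherwise.

\subsection{Angles}

Let $V$ be a metric space, and fix $q\in(0,1)$.

\begin{defn}
A \emph{step at $c\in V$} is a pair of points $(x,y)$ with $(x|y)_c\ge1$. Its
\emph{weight} is $q^{(x|y)_c-1}$. For $x,y\ne c$, the \emph{angle}
$\angle_c(x,y)\in[0,\infty]$ is the infimum of the total weights of finite
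sequences of steps at $c$ leading from $x$ to $y$.
\end{defn}

Each $\angle_c$ is a pseudometric on $V\setminus\{c\}$, and isometries preserve
angles. By definition,
\begin{equation}\label{eq:decay}
(x|y)_c\ge t+1\quad\Longrightarrow\quad\angle_c(x,y)\le q^t\le1\qquad(t\ge0).
\end{equation}
In a hyperbolic space there is also a lower bound.

\begin{lem}\label{lem:frink}
If $V$ is a subset of a $\delta$-hyperbolic space and $q=2^{-1/(2\delta)}$, then
$q^{(x|y)_c-1}\le2\angle_c(x,y)$ for distinct $x,y\in V\setminus\{c\}$.
\end{lem}

\begin{proof}
Put $Q(x,y)=q^{(x|y)_c-1}$. By \eqref{eq:hyp},
$Q(x,z)\le\sqrt2\max\{Q(x,y),Q(y,z)\}$. We show by induction on $r\ge1$ that
$Q(x_0,x_r)\le2\Sigma$, where $\Sigma=\sum_{i=1}^rQ(x_{i-1},x_i)$. Choose $i$ so
that the terms before the $i$th sum to at most $\Sigma/2$, and so do those after
it. Then $Q(x_0,x_{i-1})\le\Sigma$ if $i>1$, and $Q(x_i,x_r)\le\Sigma$ if $i<r$.
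Also $Q(x_{i-1},x_i)\le\Sigma$. At most two applications of the first inequality
give $Q(x_0,x_r)\le2\Sigma$.
\end{proof}

\section{Very rotating families}\label{sec:rot}

\subsection{A criterion in arbitrary metric spaces}

Let $V$ be a metric space in which distinct points are at distance at least $4$.
Consider a rotating family whose set of apices is all of $V$. Put $M=4/(1-q)$,
and assume that for some $L\ge M+6$,
\begin{equation}\label{eq:rot}
\angle_c(x,gx)>L\qquad\text{for all } c\in V,\ g\in G_c\setminus\{1\},\ x\ne c.
\end{equation}
We call $p\notin\{x,y\}$ a \emph{pivot} for $(x,y)$, with \emph{rotation}
$\gamma\in G_p\setminus\{1\}$, if $\angle_p(\gamma x,y)\le M+4$. By
\eqref{eq:rot}, a pivot satisfies
\begin{equation}\label{eq:pivot}
\angle_p(x,y)>L-M-4\ge2 .
\end{equation}

\begin{thm}\label{thm:crit}
Under these assumptions, the following hold for every $o\in V$.
\begin{enumerate}
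\item[(a)] $K=\ast_{s\in S}G_s$ for some $S\subseteq V$ that meets every
$K$-orbit.
\item[(b)] If $k\in K$ lies in no $G_c$, there are points $(p_i)_{i\in\Z}$ and
$m\ge1$ such that $kp_i=p_{i+m}$ for all $i$, and $p_j$ is a pivot for
$(p_i,p_l)$ whenever $i<j<l$.
\item[(c)] If $k\in K\setminus G_o$, then $(o,ko)$ has a pivot whose rotation
$\gamma$ satisfies $|\gamma^{-1}k|<|k|$. Here $|\cdot|$ is the syllable length
for the decomposition in (a), which depends on $o$.
\end{enumerate}
\end{thm}

The proof needs one lemma. A \emph{chain} is a finite or bi-infinite sequence
$(p_i)$ in $V$, with consecutive terms distinct, such that for each interior
index $i$ some $\gamma_i\in G_{p_i}\setminus\{1\}$ satisfies
$\angle_{p_i}(\gamma_ip_{i-1},p_{i+1})\le M+2$. We say that $k$
\emph{translates} a bi-infinite chain if $kp_i=p_{i+m}$ for some $m\ge1$ and all
$i$.

\begin{lem}\label{lem:chain}
\begin{enumerate}
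\item[(a)] In a chain, $d(p_i,p_j)\ge2|j-i|$. If $i<j<l$, then $p_j$ is a pivot
for $(p_i,p_l)$ with rotation $\gamma_j$.
\item[(b)] For every chain $p_0,\dots,p_{m+1}$ and every $c\in V$, there is
$j\in\{0,\dots,m\}$ with
\[
(p_0|p_j)_c>d(c,p_j)-1\qquad\text{and}\qquad(p_{j+1}|p_{m+1})_c>d(c,p_{j+1})-1 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:rot}, $\angle_{p_j}(p_{j-1},p_{j+1})>2$ at each interior index.
Fix $i$. We claim that $(p_i|p_{j-1})_{p_j}\ge1$ for all $j>i$. This is clear
for $j=i+1$. If it holds for an interior index $j$, then
$(p_i|p_{j+1})_{p_j}<1$, since otherwise two steps at $p_j$ would lead from
$p_{j-1}$ to $p_{j+1}$. Then \eqref{eq:id} gives $(p_i|p_j)_{p_{j+1}}>3$, which
proves the claim. The inequality $(p_i|p_{j+1})_{p_j}<1$ also gives
$d(p_i,p_{j+1})>d(p_i,p_j)+2$, and the distance estimate follows.

By the claim, $\angle_{p_j}(p_i,p_{j-1})\le1$. Symmetrically,
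$\angle_{p_j}(p_{j+1},p_l)\le1$. Hence $\angle_{p_j}(\gamma_jp_i,p_l)\le M+4$.

(b) Let $j\le m$ be the largest index with $(p_0|c)_{p_j}<1$; the index $0$
qualifies. Then $(p_{m+1}|c)_{p_{j+1}}<1$ as well. This is obvious if $j=m$. If
$j<m$ and it failed, two steps at $p_{j+1}$ would lead from $p_0$ through $c$ to
$p_{m+1}$, contrary to (a) and \eqref{eq:pivot}. Now apply \eqref{eq:id} to both
inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let $B_n$ be the closed ball of radius $2n$ about $o$, and let
$K_n=\langle G_c\mid c\in B_n\rangle$. We prove two statements by induction on
$n$.
\begin{enumerate}
\item[$(\mathrm I_n)$] Let $t\ge0$, and suppose that $d(c,x)>2n+2t$ for all
$x\in K_no$. Then $\angle_c(x,y)\le Mq^t$ for all $x,y\in K_no$.
\item[$(\mathrm{II}_n)$] Every element of $K_n$ lies in $G_c$ for some
$c\in K_nB_n$, or translates a bi-infinite chain.
\end{enumerate}
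Both are obvious for $K_0=G_o$. Assume that they hold for $n$.

\smallskip\noindent\emph{Step 1: the new apices.}
Choose $S_n\subseteq B_{n+1}\setminus K_nB_n$ containing one point from each
$K_n$-orbit that meets this set. Then $K_{n+1}$ is generated by $K_n$ and the
groups $G_s$, $s\in S_n$. No nontrivial element of $K_n$ fixes a point of $S_n$.
This follows from $(\mathrm{II}_n)$: a nontrivial element of $G_c$ fixes only
$c$ by \eqref{eq:rot}, and an element translating a chain has unbounded orbits
by Lemma \ref{lem:chain}(a).

Put $P=K_nB_{n+1}$, and let $c,t$ be as in $(\mathrm I_n)$. Each
$p\in P\setminus\{c\}$ is within $2n+2$ of some $x\in K_no$, and then
\[
(x|p)_c\ge\tfrac12\big((2n+2t)+4-(2n+2)\big)=t+1 .
\]
So \eqref{eq:decay} and $(\mathrm I_n)$ give
\begin{equation}\label{eq:P}
\angle_c(p,p')\le(M+2)q^t\qquad\text{for all }p,p'\in P\setminus\{c\}.
\end{equation}
In particular, this holds with $t=0$ for every $c\in S_n$.

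\smallskip\noindent\emph{Step 2: reduced words give chains.}
Consider a product
\begin{equation}\label{eq:word}
k=a_0g_1a_1\cdots g_ma_m,\qquad m\ge1,\quad a_i\in K_n,\quad s_i\in S_n,\quad
g_i\in G_{s_i}\setminus\{1\},
\end{equation}
which is \emph{reduced}, meaning that $a_i\ne1$ whenever $s_i=s_{i+1}$. Let
$w_i=a_0g_1\cdots g_ia_i$, and set
\[
p_0=o,\qquad p_i=w_{i-1}s_i,\qquad\gamma_i=w_{i-1}g_iw_{i-1}^{-1}\in G_{p_i}
\quad(1\le i\le m),\qquad p_{m+1}=ko .
\]
We check that $p_0,\dots,p_{m+1}$ is a chain. Since $S_n$ misses $K_no$, we have
$p_0\ne p_1$ and $p_m\ne p_{m+1}$. For $0<i<m$, the equality $p_i=p_{i+1}$ would
mean $s_i=a_is_{i+1}$. By Step 1 this forces $s_i=s_{i+1}$ and $a_i=1$, which is
excluded.

Next, $p_i,p_{i+1}\in w_iP$ for $0\le i\le m$, and $w_iP=\gamma_iw_{i-1}P$ for
$i\ge1$. Thus $p_{i-1}$ and $\gamma_i^{-1}p_{i+1}$ both lie in
$w_{i-1}(P\setminus\{s_i\})$. By \eqref{eq:P} with $c=s_i$ and $t=0$, the angle
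between them at $p_i$ is at most $M+2$, as required.

Lemma \ref{lem:chain}(a) now gives $ko\ne o$. Therefore
\begin{equation}\label{eq:free}
K_{n+1}=K_n\ast\big(\ast_{s\in S_n}G_s\big).
\end{equation}
An element of $K_{n+1}$ that is not conjugate into one of these factors is
conjugate to a word $k=g_1a_1\cdots g_ma_m$ all of whose positive powers are
reduced. Applying the above to $k^3$ shows that $p_1,\dots,p_m$ extend, by the
rule $p_{i+m}=kp_i$, to a bi-infinite chain. Together with $(\mathrm{II}_n)$,
this proves $(\mathrm{II}_{n+1})$.

\smallskip\noindent\emph{Step 3: the inequality.}
Suppose that $d(c,x)>2(n+1)+2t$ for all $x\in K_{n+1}o$. This assumption on $c$
is $K_{n+1}$-invariant, so it suffices to bound $\angle_c(o,ko)$ for
$k\in K_{n+1}$. Let $w\in K_{n+1}$. Every $p\in wP$ satisfies $d(c,p)>2t$, hence
also $d(c,p)\ge4$, and so $d(c,p)\ge t+2$. Moreover, \eqref{eq:P} applies to
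$w^{-1}c$ with $t+1$ in place of $t$. So any two points of $wP$ make an angle of
at most $(M+2)q^{t+1}$ at $c$.

If $k\notin K_n$, take the chain from Step 2 and the index $j$ from Lemma
\ref{lem:chain}(b). By \eqref{eq:decay}, $\angle_c(o,p_j)\le q^t$ and
$\angle_c(p_{j+1},ko)\le q^t$. As $p_j,p_{j+1}\in w_jP$, we obtain
\[
\angle_c(o,ko)\le q^t+(M+2)q^{t+1}+q^t\le Mq^t ,
\]
because $2+2q\le4=M(1-q)$. If $k\in K_n$, then $o,ko\in P$ and the middle term
alone is a bound. This proves $(\mathrm I_{n+1})$ and completes the induction.

\smallskip
Since $K=\bigcup_nK_n$, part (a) follows from \eqref{eq:free} with
$S=\{o\}\cup\bigcup_nS_n$. Part (b) follows from $(\mathrm{II}_n)$ and Lemma
\ref{lem:chain}(a). For (c), choose $n$ with $k\in K_{n+1}\setminus K_n$ and
write $k$ as in \eqref{eq:word}. Then $p_1$ is a pivot for $(o,ko)$ with
rotation $\gamma_1$. Multiplication by $\gamma_1^{-1}$ deletes the syllable
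$g_1$ from the normal form of $k$.
\end{proof}

\subsection{Proof of the structure theorem}

We now work under the assumptions of Theorem \ref{thm:main}. The following is a
variant of \cite[Lemma 5.5]{DGO}.

\begin{lem}\label{lem:global}
If $g\in G_c\setminus\{1\}$ and $(gx|y)_c\ge30\delta$, then every geodesic from
$x$ to $y$ contains $c$.
\end{lem}

\begin{proof}
Take $x'\in[c,x]$ and $y'\in[c,y]$ at distance $30\delta$ from $c$. Then
$d(gx',y')\le\delta$, so the very rotating condition gives $d(x',y')=60\delta$.
By hyperbolicity, this forces $(x|y)_c<30\delta$. Hence any geodesic $[x,y]$
contains points $x'',y''$ within $\delta$ of $x',y'$ respectively. Their
distances from $c$ lie in $[29\delta,31\delta]$, and $d(gx'',y'')\le3\delta$. So
the part of $[x,y]$ between them contains $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Rescale $\X$ so that $\delta=1/50$; then $\rho\ge4$. Take $V=C$ and
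$q=2^{-1/(2\delta)}=2^{-25}$. Then $M<5$, and we may take $L=11$. For
$x,y\in C\setminus\{c\}$ we have
\begin{equation}\label{eq:small}
\angle_c(x,y)\le11\quad\Longrightarrow\quad(x|y)_c\ge4/5=40\delta .
\end{equation}
This is clear if $x=y$. Otherwise Lemma \ref{lem:frink} gives
$2^{25(1-(x|y)_c)}\le22<2^5$.

Let $g\in G_c\setminus\{1\}$ and $x\in C\setminus\{c\}$. Lemma \ref{lem:global}
with $y=gx$ gives $(x|gx)_c=0$, so \eqref{eq:rot} holds by \eqref{eq:small}.
Thus Theorem \ref{thm:crit} applies, and (a) follows.

By \eqref{eq:small} and Lemma \ref{lem:global}, a pivot for $(x,y)$ lies on
every geodesic from $x$ to $y$. So if $k\in K$ lies in no $G_c$, the points in
Theorem \ref{thm:crit}(b) satisfy $d(p_0,k^jp_0)=j\,d(p_0,kp_0)$ for all
$j\ge1$. The $\langle k\rangle$-translates of a geodesic $[p_0,kp_0]$ therefore
form a geodesic line. The element $k$ translates it by $d(p_0,p_m)\ge\rho$.
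\end{proof}

\section{Dehn filling}\label{sec:DF}

From now on we use the standard facts about hyperbolic spaces in
\cite[Chapter III.H.1]{BH}, namely quasi-isometry invariance, stability of
quasi-geodesics, and the local-to-global principle. We need the last one in the
following form. For each $\delta$ there is an integer $J=J(\delta)\ge1$ such
that, in a graph whose geodesic triangles are $\delta$-slim, a bi-infinite path
whose subpaths of length $J$ are geodesic is a quasi-geodesic, with constants
depending only on $\delta$. Corners of triangles are always vertices.

\subsection{Rotating families on hyperbolic graphs}

Let $\Gamma$ be a connected simplicial graph with edges of length $1$. For a
vertex $c$, write $d_c$ for the path metric of $\Gamma$ with $c$ removed; it may
take the value $\infty$.

\begin{thm}\label{thm:graph}
For every integer $\delta\ge1$ there is $R$ with the following property. Let $G$
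act on a $\delta$-hyperbolic graph $\Gamma$, with a rotating family $\{G_c\}$
indexed by all the vertices. Suppose that $d_c(x,gx)>R$ for every vertex $c$,
every neighbor $x$ of $c$ and every $g\in G_c\setminus\{1\}$. Then:
\begin{enumerate}
\item[(a)] $K=\ast_{s\in S}G_s$ for some $S$ meeting every $K$-orbit of
vertices, and $\Stab_K(c)=G_c$ for all $c$.
\item[(b)] Every element of $K$ lies in some $G_c$ or translates a geodesic line
by at least $1$.
\item[(c)] Every geodesic triangle in $\bG=\Gamma/K$ lifts to a geodesic
triangle in $\Gamma$. In particular, $\bG$ is hyperbolic.
\item[(d)] Every element of $G/K$ has a preimage in $G$ whose type on $\Gamma$
is the same as its own type on $\bG$.
\end{enumerate}
\end{thm}

We compute angles in the vertex set with the metric $4d$, using
$q=2^{-1/(8\delta)}$, so that Lemma \ref{lem:frink} applies. Distances and
Gromov products below still refer to $d$. Thus $(x,y)$ is a step at $c$ exactly
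when $(x|y)_c>0$. For example, an edge not containing $c$ is a step at $c$. We
fix the constants
\[
B=4J(J+1)+2,\qquad L=M+B+10,\qquad R=10\delta(4L+5).
\]

\begin{lem}\label{lem:link}
Let $x,y\ne c$ be vertices, and let $x',y'$ be the neighbors of $c$ on some
geodesics $[c,x]$ and $[c,y]$.
\begin{enumerate}
\item[(a)] If some geodesic from $x$ to $y$ avoids $c$, then
$\angle_c(x,y)\le2$.
\item[(b)] If $(x|y)_c>0$, then $d_c(x',y')\le10\delta$.
\item[(c)] If $\angle_c(x,y)\le L$, then $d_c(x',y')\le R$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that $(x|y)_c=0$. Let $z\ne c$ be the vertex of the given
geodesic with $d(x,z)=d(x,c)$. Then $(x|z)_c=(z|y)_c=d(c,z)/2>0$.

(b) Let $x''\in[c,x]$ be at distance $\min\{\delta+1,d(c,x)\}$ from $c$, and
define $y''$ likewise. If $(x|y)_c\ge\delta+1$, then $d(x'',y'')\le\delta$, and
the path through $x',x'',y'',y'$ avoids $c$ and has length at most $3\delta$.

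Otherwise consider a geodesic $[x,y]$; it avoids $c$. Either $x''=x$, or $x''$
is at distance $\delta+1$ from $c$ and within $\delta$ of $[x,y]$. In both cases
a path of length at most $2\delta$ avoiding $c$ joins $x'$ to $[x,y]$. The same
holds for $y'$. The two endpoints on $[x,y]$ are within $2\delta+1$ of $c$, so
$d_c(x',y')\le4\delta+(4\delta+2)\le10\delta$.

(c) Take a sequence of steps from $x$ to $y$ of weight less than $L+1$. Cut it
from left to right into a maximal block of weight less than $1/2$ (possibly
empty), a single step, another such block, and so on. A block and the following
step together weigh at least $1/2$, so there are at most $4L+5$ pieces. By Lemma
\ref{lem:frink}, the endpoints of each piece have positive Gromov product at
$c$. Apply (b) to each piece.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}(a)--(c)]
Lemma \ref{lem:link}(c) with $y=gx$ and $y'=gx'$ gives \eqref{eq:rot}, so
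Theorem \ref{thm:crit} applies. By \eqref{eq:pivot}, a pivot $p$ for $(x,y)$
satisfies $\angle_p(x,y)>B+6$. In particular $x\ne y$, and $p$ lies on every
geodesic from $x$ to $y$. Now (a) follows from parts (a) and (c) of Theorem
\ref{thm:crit}, and (b) follows as in the proof of Theorem \ref{thm:main}.

Adjacent vertices have no pivot, so no element of $K$ sends a vertex to one of
its neighbors. Thus $\bG$ is a graph whose vertices and edges are the $K$-orbits
of those of $\Gamma$. Paths in $\bG$ lift, and lifts of geodesics are geodesic.

Lift the boundary of a geodesic triangle to a path from a vertex $o$ to $ko$,
where $k\in K$. Keeping $o$ fixed, choose the lift and $k$ so that $|k|$ is
least. Suppose that $k\notin G_o$, and let $p$ and $\gamma$ be given by Theorem
\ref{thm:crit}(c). Since $\angle_p(o,ko)>6$, Lemma \ref{lem:link}(a) shows that
$p$ lies on one of the three sides. Applying $\gamma^{-1}$ to the part of the
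path after $p$ gives another lift. It ends at $\gamma^{-1}ko$, contradicting
minimality. So the lift is closed. It follows that the geodesic triangles of
$\bG$ are $\delta$-slim.
\end{proof}

\begin{rem}
A projection complex is a hyperbolic graph in which edges have uniformly bounded
projections. So Theorem \ref{thm:graph} also applies to the spinning families of
\cite{CMM}. It recovers the free product theorem of \cite{CMM} and the
hyperbolicity of the quotient proved in \cite{CM}.
\end{rem}

\subsection{Isometries of the quotient}

This subsection proves Theorem \ref{thm:graph}(d), which is needed only for
Theorem \ref{thm:DF}(f). Bars denote images in $\bG$ and $G/K$. Similar
statements to the next lemma appear in \cite{DHS,CM}.

\begin{lem}\label{lem:iso}
If $\angle_p(x,y)\le B+4$ for all vertices $p\notin\{x,y\}$, then
$d(\bar x,\bar y)=d(x,y)$.
\end{lem}

\begin{proof}
Use $y$ as the base point. Among the elements $k\in K$ minimizing $d(x,ky)$,
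take one with $|k|$ least. Suppose that $k\notin G_y$, and let $p$ and $\gamma$
be given by Theorem \ref{thm:crit}(c). If $(x|ky)_p=0$, then
$d(x,\gamma^{-1}ky)\le d(x,p)+d(p,ky)=d(x,ky)$, contrary to the choice of $k$.
Hence $p\ne x$ and $\angle_p(x,ky)\le1$. This gives $\angle_p(x,y)>B+5$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}(d)]
Preimages of loxodromic elements are loxodromic, and images of elliptic elements
are elliptic. So let $\bar g$ be a non-loxodromic element with no elliptic
preimage. It suffices to find a preimage $g$ with an orbit that maps
isometrically to $\bG$, for then both $g$ and $\bar g$ are parabolic.

Let $D$ be the least displacement of a vertex by $\bar g$. We have $D\ge1$,
since otherwise some preimage would fix a vertex. The translates of a geodesic
realizing $D$ form a path $(\bar v_i)_{i\in\Z}$ with
$\bar g\bar v_i=\bar v_{i+D}$. Its subpaths of length $D$ are geodesic, so
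$D<J$.

\smallskip\noindent\emph{Claim 1. Any two consecutive edges of this path lift to
a path $u,c,u'$ with $\angle_c(u,u')\le4$.}

Suppose that this fails at $\bar v_0$, say, and hence at every $\bar v_{nD}$.
Assume that the subpath from $\bar v_0$ to $\bar v_{nD}$ is geodesic, as it is
for $n=1$. This subpath and the next $D$ edges are two sides of a geodesic
triangle, which we lift. Let $c$ be the corner over $\bar v_{nD}$. The two edges
at $c$ make an angle greater than $4$, so the other two corners make an angle
greater than $2$ at $c$. Hence the third side passes through $c$ and has length
$(n+1)D$. By induction $\bar g$ is loxodromic, a contradiction.

\smallskip
By Claim 1, we can lift the path one edge at a time to $v_0,\dots,v_{D+1}$, with
angles at most $4$ at the interior vertices. Let $g$ be a preimage of $\bar g$
taking $(v_0,v_1)$ to $(v_D,v_{D+1})$, and extend the path by the rule
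$v_{i+D}=gv_i$. An edge avoiding a vertex $p$ contributes at most $1$ to the
angle at $p$, and two consecutive edges through $p$ contribute at most $4$. Thus
\begin{equation}\label{eq:lip}
\angle_p(v_a,v_b)\le2|b-a|\qquad\text{whenever }p\notin\{v_a,v_b\}.
\end{equation}

\noindent\emph{Claim 2. We have $\angle_p(v_a,v_b)\le B$ whenever
$p\notin\{v_a,v_b\}$.}

Take a counterexample with $b-a>0$ least. Removing the last one or two edges
shows that the angle between $v_a$ and $v_b$ at any other vertex is at most
$B+4$. So by Lemma \ref{lem:iso}, a geodesic $\sigma$ from $v_a$ to $v_b$
projects to a geodesic. Let $0\le i\le J+1$. If $g^ip\notin\{v_a,v_b\}$, then
\eqref{eq:lip} gives
\[
\angle_{g^ip}(v_a,v_b)\ge\angle_{g^ip}(v_{a+iD},v_{b+iD})-4iD>B-4J(J+1)=2 .
\]
Thus $\sigma$ contains $p,gp,\dots,g^{J+1}p$. Consecutive points of this list
are equally spaced, and $g^2p\ne p$ because $g$ is not elliptic. So they occur
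in order along $\sigma$. The $\langle\bar g\rangle$-translates of the image of
$[p,gp]\subseteq\sigma$ therefore form a path whose subpaths of length $J$ are
geodesic. This makes $\bar g$ loxodromic, a contradiction.

\smallskip
By Claim 2 and Lemma \ref{lem:iso}, the $\langle g\rangle$-orbit of $v_0$ maps
isometrically to $\bG$.
\end{proof}

\subsection{Proof of the filling theorem}

\begin{proof}[Proof of Theorem \ref{thm:DF}]
Let $\Gamma$ be the coned-off Cayley graph. Its vertices are the elements of $G$
and the cosets $gH_\lambda$, with cosets for different $\lambda$ regarded as
distinct. An element $g$ is adjacent to $gx$ for $x\in X\setminus\{1\}$, and to
each $gH_\lambda$. Passing from $\Gamma(G,X\sqcup\mathcal H)$ to $\Gamma$
multiplies distances between group elements by a factor between $1$ and $2$. So
$\Gamma$ is $\delta$-hyperbolic for some integer $\delta\ge1$. For the vertex
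$c=H_\lambda$, we likewise have $\dl\le d_c\le2\dl$ on the set $H_\lambda$ of
its neighbors.

Take $R$ from Theorem \ref{thm:graph}. Attach the group $gN_\lambda g^{-1}$ to
the vertex $gH_\lambda$, and the trivial group to each element of $G$. For
$c=H_\lambda$, $h\in H_\lambda$ and $\gamma\in N_\lambda\setminus\{1\}$, we have
$d_c(h,\gamma h)\ge\dl(1,h^{-1}\gamma h)>R$. Thus Theorem \ref{thm:graph}
applies, and gives (a), (d) and the free product in (e). The set $S$ meets every
$K$-orbit of cosets. It meets an orbit with nontrivial rotation groups only
once, since distinct nontrivial factors of a free product are not conjugate.
This gives the transversals in (e); when $N_\lambda$ is trivial, any transversal
will do.

Up to multiple edges, $\bG$ is the coned-off Cayley graph of $\bar G$. This
gives (f) and the first half of (b). For (c), suppose that $x\ne y$ in $X$ have
the same image. By Theorem \ref{thm:crit}(c), $(x,y)$ has a pivot $p$, which
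must be a coset. But the path $x,1,y$ avoids $p$, so $\angle_p(x,y)\le2$, a
contradiction.

Now assume that $\Hl\h(G,X)$, and let $c=H_\lambda$. Suppose that
$\bar h\in H_\lambda/N_\lambda$ is at distance at most $n$ from $1$ in the
relative metric defined by $\bar G$ and $\bar X$. Then $\bG$ contains a path
$1=\bar x_0,\dots,\bar x_r=\bar h$ avoiding $\bar c$, with $r\le2n$. Choose a
geodesic from $\bar c$ to each $\bar x_i$, and let
$\bar y_i\in H_\lambda/N_\lambda$ be its second vertex. Two consecutive
geodesics and the edge from $\bar x_{i-1}$ to $\bar x_i$ form a triangle. Lift
it to a triangle with corner $c$. By Lemma \ref{lem:link}(b),
$\bar y_{i-1}^{-1}\bar y_i$ lies in the image of the finite set
$\{h\in H_\lambda\mid\dl(1,h)\le10\delta\}$. Since $\bar y_0=1$ and
$\bar y_r=\bar h$, there are finitely many possibilities for $\bar h$. This
completes (b).

Finally, the $\dl$-ball of radius $R$ about $1$ is finite, and we put its
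nontrivial elements in $\mathcal F_\lambda$. Fix a geodesic in $\Gamma$ between
each two elements of $Z$. If distinct $z,z'\in Z$ have the same image, then
$(z,z')$ has a pivot $p$ with some rotation $\gamma$. It lies on the fixed
geodesic, between two neighbors $u,u'$, and $p=uH_\lambda$ for some $\lambda$.
By Lemma \ref{lem:link}(c), the element
$u^{-1}\gamma u\in N_\lambda\setminus\{1\}$ lies in the $\dl$-ball of radius $R$
about $u^{-1}u'$. Only finitely many such balls arise, and they do not depend on
the $N_\lambda$. Adding their nontrivial elements to the sets
$\mathcal F_\lambda$ finishes the proof.
\end{proof}

\section{Applications}\label{sec:appl}

We deduce Theorem \ref{thm:wpd} from Theorem \ref{thm:graph}, using two general
facts.
\begin{itemize}
\item For an acylindrical action on a hyperbolic graph, the translation numbers
$\|g\|=\lim_i d(x,g^ix)/i$ of loxodromic elements have a positive lower bound
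\cite[Lemma 2.2]{Bow}.
\item Take a $\delta$-hyperbolic graph and a family of $\kappa$-quasiconvex
subgraphs, and add an edge between any two vertices lying in a common subgraph
of the family. The result is hyperbolic, with a constant depending only on
$\delta$ and $\kappa$ \cite[Proposition 2.6]{KR}.
\end{itemize}
The argument that bounds overlaps of axes is a standard one; compare
\cite{Del} and \cite[Proposition 6]{BF}.

\begin{proof}[Proof of Theorem \ref{thm:wpd}]
Joining points of $\X$ at distance at most $1$ by edges changes distances by at
most $1$. So we may assume that $\X$ is a $\delta$-hyperbolic graph. We write
$O(1)$ for quantities bounded in terms of $\delta$ alone.

Call the given element $g_0$, and let $g$ be a power of it with
$\|g\|\ge J(\delta)$. In case (b) the exponent can be chosen independently of
$g_0$. Let $x$ be a vertex of least displacement under $g$, and let $A$ be the
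path formed by the $\langle g\rangle$-translates of $[x,gx]$. Its subpaths of
length $J$ are geodesic, so $A$ is a quasi-geodesic with constants $O(1)$.
Stability of quasi-geodesics has the following standard consequences.
\begin{enumerate}
\item[(i)] For $y\in A$ and $i\ge0$, the distance $d(y,g^iy)$ is additive in $i$
up to $O(1)$, and hence equals $i\|g\|+O(1)$.
\item[(ii)] A translate of $A$ at finite Hausdorff distance from $A$ is at
Hausdorff distance $O(1)$ from it.
\item[(iii)] A nearest point projection $\pi\colon\X\to A$ sends adjacent
vertices to points $O(1)$ apart. If two points of $\pi(fA)$ are far apart, then
the part of $A$ between them is $O(1)$-close to a subpath of $fA$.
\end{enumerate}

Let $A_r$ be the subpath of $A$ from $g^{-r}x$ to $g^rx$. For every
$\varepsilon$ there are $r$ and $N$ such that at most $N$ elements of $G$ move
all vertices of $A_r$ by at most $\varepsilon$. In case (b) this follows from
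acylindricity, with $r$ and $N$ independent of $g$. In case (a) it follows from
WPD: by (ii), each $g_0^jx$ is $O(1)$-close to $A$, and hence to $A_r$ for large
$r$. We use this for the value $\varepsilon=O(1)$ found in the next paragraph.
Let $E$ be the normalizer of $\langle g^{N!}\rangle$.

We claim that
\begin{equation}\label{eq:overlap}
\diam\pi(fA)\le(2r+N+O(1))\|g\|\qquad\text{for all }f\notin E .
\end{equation}
Suppose that the diameter is larger, and multiply $f$ on the left by a suitable
power of $g$. By (iii), $fA$ then runs $O(1)$-close to $A$ from $g^{-r}x$ until
well beyond $g^{r+N}x$. Choose $h=fg^{\pm1}f^{-1}$ so that it translates $fA$ in
the same direction as $g$ along this stretch. Let $y\in A_r$ and $0\le i\le N$.
By (i), both $g^iy$ and $h^iy$ are $O(1)$-close to a point of $A$ at distance
$i\|g\|$ ahead of $y$. Thus $d(g^iy,h^iy)\le\varepsilon$ with
$\varepsilon=O(1)$. Two of the $N+1$ elements $h^{-i}g^i$ must therefore
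coincide, so $h^j=g^j$ for some $1\le j\le N$. Then $h^{N!}=g^{N!}$ and
$f\in E$. This proves \eqref{eq:overlap}.

By (ii), the subgraph $Q=EA$ is at Hausdorff distance $O(1)$ from $A$, so it is
$O(1)$-quasiconvex. Form $\Gamma$ from $\X$ by adding a vertex for each coset
$fE$ and joining it to all vertices of $fQ$. Up to a factor $2$ in distances,
this is the construction of \cite{KR} recalled above. So $\Gamma$ is
$O(1)$-hyperbolic, and the constant $R$ of Theorem \ref{thm:graph} is $O(1)$.
For a multiple $n$ of $N!$, attach $f\langle g^n\rangle f^{-1}$ to the vertex
$fE$, and the trivial group to each vertex of $\X$. This is a rotating family,
because $\langle g^n\rangle\lhd E$.

Let $c$ be the vertex $E$, let $y$ be a vertex of $Q$, and let $j\ne0$. By (i),
the projections of $y$ and $g^{jn}y$ to $A$ are at least $n\|g\|-O(1)$ apart.
Consider a path between these two vertices that avoids $c$. By (iii) and
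\eqref{eq:overlap}, each edge of $\X$ and each passage through a vertex $fE$
moves the projection by at most $(2r+N+O(1))\|g\|$. Hence
\[
d_c(y,g^{jn}y)\ge\frac{n-O(1)}{2r+N+O(1)} .
\]
This exceeds $R$ for some $n$ depending only on $\delta$, $r$ and $N$.

By Theorem \ref{thm:graph}, the normal closure of $g^n$ is a free product of
infinite cyclic groups. Each of its nontrivial elements is conjugate to a
nonzero power of $g$ or is loxodromic on $\Gamma$. In both cases it is
loxodromic on $\X$, since the inclusion $\X\to\Gamma$ does not increase
distances.
\end{proof}

\section{An open problem}\label{sec:open}

Condition \eqref{eq:rot} requires each rotation to move every apex but its own.
This excludes commuting rotations, such as powers of Dehn twists about disjoint
curves, which Dahmani \cite{Dah} treats using composite rotating families.

\begin{prob}
Can the structure theorem of \cite{Dah} be proved by propagating an inequality
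analogous to $(\mathrm I_n)$?
\end{prob}

\end{document}
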